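\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\sF}{\mathscr F}
\newcommand{\sP}{\mathscr P}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
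\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\ts}{{\tilde{\bm s}}}

\begin{document}

\title[Orthosymplectic populations and isotropic superflags]{Orthosymplectic Bethe populations and isotropic superflags:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Mukhin attached a population and a symmetric rational pseudo-differential operator $\cR$ to a solution of the Bethe ansatz equations for $\osp_{2m+1|2n}$ or $\osp_{2m|2n}$. Assuming typicality and superfertility, they showed that the superkernel $W$ of $\cR$ consists of rational functions, and they identified the population with the isotropic superflags in $W$ and with the symmetric complete factorizations of $\cR$. We give a short self-contained proof of this theorem. A factorization of $\cR$ is read as a shortest path from the even part of $W$ to the odd part in the lattice of subspaces, and taking adjoints becomes taking orthogonal complements.
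\end{abstract}

\maketitle

\section{Introduction}

Solutions of the Bethe ansatz equations of a Gaudin model come in families called populations. For a simple Lie algebra, a population is the flag variety of the Langlands dual group, see \cite{MV04,MV05,F04}. For $\gl_{m|n}$ with a typical weight it is a variety of superflags \cite{HMVY19}. The orthosymplectic case is due to Lu and Mukhin \cite{LM21}, and their main theorem is the subject of this paper.

A point of an $\osp_{2m+\iota|2n}$ population, $\iota\in\{0,1\}$, consists of $r=m+n$ polynomials and a choice of simple roots. It determines signs $s_i$, rational functions $f_i$, and an operator
\begin{equation}\label{eq:R}
\cR=(\pa-f_1)^{s_1}\cdots(\pa-f_r)^{s_r}\,\pa^{\iota-1}\,(\pa+f_r)^{s_r}\cdots(\pa+f_1)^{s_1}.
\end{equation}
Write $\cR=\cD_{\bar0}\cD_{\bar1}^{-1}$ in lowest terms and put $V=\ker\cD_{\bar0}$, $U=\ker\cD_{\bar1}$, $W=V\oplus U$. Suppose that one of the weights is A-typical and that the reproduction procedure never stops. Then \cite[Theorem 6.3]{LM21} says that $W$ consists of rational functions, and that the population is in bijection with the factorizations of $\cR$ of the form \eqref{eq:R} and with the isotropic superflags in $W$.

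The only earlier proof known to us is that of \cite{LM21}. It embeds the population in a $\gl_{2m|2n+1-\iota}$ population and applies several results of \cite{HMVY19}. It obtains the geometry of $W$ from Wronskian identities and Witt bases of self-dual spaces \cite{MV04}. It then follows the reproduction procedure through explicit changes of basis, and uses Bruhat cells for injectivity. Our proof needs none of these steps.

\medskip

The main idea is to telescope. Let $\cD_E$ be the monic differential operator with kernel $E$. If $V=E_0,E_1,\dots,E_N=U$ are subspaces of $W$, and in each consecutive pair one is a hyperplane in the other, then
\[
\cR=(\cD_{E_0}\cD_{E_1}^{-1})(\cD_{E_1}\cD_{E_2}^{-1})\cdots(\cD_{E_{N-1}}\cD_{E_N}^{-1})
\]
is a product of first order operators and their inverses. The shortest such paths correspond to superflags. The symmetry of $\cR$ says that $\cD_W$ is self-adjoint up to sign, and the adjoint of a factorization is given by the orthogonal complements of the $E_i$. The reproduction procedure changes one vertex of a path together with its complement, and such changes connect all isotropic superflags. Finally, a single B\'ezout identity for $\cD_{\bar0}$ and $\cD_{\bar1}$ gives the rationality of $W$.

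Several ingredients are borrowed. Factorizations indexed by zigzag paths occur for supersymmetric spin chains in \cite{KSZ08}. The correspondence between superflags and factorizations, the exchange relation in Lemma \ref{lem:blocks}(4), and the use of a typical weight to exclude cancellation come from \cite{HMVY19}. The form on $W$ is the classical Lagrange concomitant; for its relation to factorizations compare \cite[Section 7.3]{CY20}. The description of bosonic reproduction by a Riccati equation is from \cite{MV05,F04}. As in \cite{LM21}, we recover the binary label $\kappa$ by splitting the superflags into two classes, and we prove rationality first for isotropic vectors. What we add is the way these are put together, chiefly the proof of Proposition \ref{prop:paths}.

We use no lemma or theorem of \cite{LM21} or \cite{HMVY19}. We quote three standard facts, each stated where it is needed: division with remainder and fractions for differential operators, the odd reflection rule, and the two families of maximal isotropic subspaces.

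\medskip

Section \ref{sec:roots} fixes the root data. Section \ref{sec:operators} treats symmetric operators and does not involve the Bethe ansatz. Section \ref{sec:reproduction} translates the reproduction procedure into the language of factorizations. The main result, Theorem \ref{thm:main}, is proved in Section \ref{sec:main}.

\section{Preliminaries on roots and weights}\label{sec:roots}

Fix $m,n\in\Z_{\geq0}$ and $\iota\in\{0,1\}$. Put $r=m+n$ and $N=2r+1-\iota$. We assume that $\osp_{2m+\iota|2n}$ has roots, so $r\geq1$ and $\osp_{2|0}$ is excluded.

\subsection{Simple roots}
The weight space has an orthogonal basis $\ve_1,\dots,\ve_m,\delta_1,\dots,\delta_n$ with $(\ve_j,\ve_j)=1$ and $(\delta_k,\delta_k)=-1$. A \emph{parity sequence} is an element $\bm s\in\{\pm1\}^r$ with $m$ entries equal to $1$. An \emph{extended parity sequence} is a pair $\ts=(\bm s;\kappa)$, where $\kappa=\pm1$ if $\iota=0$ and $\kappa=1$ if $\iota=1$.

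Given $\ts$, define a basis $e_1,\dots,e_r$ by placing $\ve_1,\dots,\ve_{m-1},\kappa\ve_m$, in this order, at the positions with $s_i=1$, and $\delta_1,\dots,\delta_n$ at the other positions. Thus $(e_i,e_j)=s_i\delta_{ij}$. The simple roots are $\al_i=e_i-e_{i+1}$ for $i<r$, and
\[
\al_r=\begin{cases}
e_r,& \iota=1\quad\text{(type B)},\\
2e_r,& \iota=0,\ s_r=-1\quad\text{(type C)},\\
e_{r-1}+e_r,& \iota=0,\ s_r=1\quad\text{(type D)}.
\end{cases}
\]
They are linearly independent. If $(\al_i,\al_i)\neq0$, put $\al_i^\vee=2\al_i/(\al_i,\al_i)$. Define $\rho$ by
\begin{equation}\label{eq:rho}
(\rho,e_i)=\tfrac12(s_i+\iota-1)+s_{i+1}+\dots+s_r.
\end{equation}
Then $2(\rho,\al_i)=(\al_i,\al_i)$ for all $i$.

\subsection{Highest weights}\label{sec:weights}
We consider finite-dimensional irreducible modules whose weights have integer coordinates. These include the modules of dominant integral weights used in \cite{LM21}. For such a module $L(\la)$, let $\la^\ts$ be its highest weight with respect to the simple roots of $\ts$.

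If $i<r$ and $s_i\neq s_{i+1}$, let $\ts^{[i]}$ be obtained by exchanging $s_i$ and $s_{i+1}$. This exchanges $e_i$ and $e_{i+1}$. The \emph{odd reflection rule} \cite[Sections 1.4, 1.5]{CW12} says that the passage to $\ts^{[i]}$ has the following effect:
\begin{equation}\label{eq:odd}
\al_i\mapsto-\al_i,\qquad
\al_j\mapsto\al_j+\al_i\ \text{ if }(\al_j,\al_i)\neq0,\qquad
\la^\ts\mapsto\la^\ts-\al_i\ \text{ if }(\la^\ts,\al_i)\neq0.
\end{equation}
The other simple roots and highest weights stay the same. In type D, the change $\kappa\mapsto-\kappa$ replaces $e_r$ by $-e_r$. It exchanges $\al_{r-1}$ and $\al_r$ and preserves $\la^\ts$.

The weight $\la$ is \emph{A-typical} if $\mu=\la^\ts+\rho$ satisfies
\begin{equation}\label{eq:typ}
(\mu,\ve_j\pm\delta_k)\neq0\ \text{ for all }j,k,\qquad\text{and, when }\iota=0,\quad(\mu,\ve_j)\neq0\ \text{ for all }j.
\end{equation}
An odd reflection adds $\al_i$ to $\rho$, so by \eqref{eq:odd} such a $\mu$ does not depend on $\ts$. In \cite{LM21} the condition is phrased as typicality of a doubled $\gl_{2m|2n+1-\iota}$-weight $\la^A$. After the $\rho$-shift, $\la^A$ has even coordinates $\pm(\mu,\ve_j)$ and odd coordinates $\pm(\mu,\delta_k)$, with an extra odd coordinate $0$ when $\iota=0$. So the two formulations agree.

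\section{Symmetric factorizations and isotropic superflags}\label{sec:operators}

\subsection{Fractions of differential operators}
Let $\cK=\C(x)$, and let $\cM\supset\cK$ be the field of germs of meromorphic functions at a point $x_0\in\C$. For $\cL=\cK$ or $\cM$, the ring $\cL[\pa]$ has left and right division with remainder. Its division ring of fractions $\cL(\pa)\subset\cL((\pa^{-1}))$ consists of the ratios $DC^{-1}$ of differential operators, see \cite[Section 2]{CDSK14}. Let $*$ be the formal adjoint and put $X^\dagger=(-1)^{\ord X}X^*$. The involution $\dagger$ reverses products and preserves monic operators, and $(\pa-f)^\dagger=\pa+f$.

The \emph{minimal fraction} of a monic $\cR\in\cK(\pa)$ is an expression $\cR=\cD_{\bar0}\cD_{\bar1}^{-1}$ with monic $\cD_{\bar0},\cD_{\bar1}\in\cK[\pa]$ of least possible order. These operators have no common right factor of positive order, so the Euclidean algorithm gives
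\begin{equation}\label{eq:bezout}
A\cD_{\bar0}+B\cD_{\bar1}=1,\qquad A,B\in\cK[\pa].
\end{equation}
Hence $\cD_{\bar1}^{-1}=A\cR+B$, and therefore
\begin{equation}\label{eq:min}
C,\ \cR C\in\cM[\pa]\quad\Longrightarrow\quad\cD_{\bar1}^{-1}C\in\cM[\pa].
\end{equation}
In particular, the minimal fraction is unique.

\begin{lem}\label{lem:clear}
Let $d_1,\dots,d_l\in\cL[\pa]$ be monic of order one, and let exactly $k$ of the signs $s_1,\dots,s_l$ be $-1$. There is a monic $C\in\cL[\pa]$ of order at most $k$ such that $d_i^{s_i}\cdots d_l^{s_l}C\in\cL[\pa]$ for all $i$.
\end{lem}
\begin{proof}
By induction, take $C$ that works for $d_2,\dots,d_l$, and put $D=d_2^{s_2}\cdots d_l^{s_l}C$. Divide: $D=d_1Q+g$ with $g\in\cL$. If $s_1=1$ or $g=0$, keep $C$. Otherwise replace $C$ by $CC'$, where $C'=g^{-1}d_1g$ is monic of order one. This works because $d_1^{-1}DC'=QC'+g$.
\end{proof}

\subsection{The superkernel and its bilinear form}\label{sec:form}
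For the rest of this section, $\cR\in\cK(\pa)$ is monic, $\cR^\dagger=\cR$, and the minimal fraction of $\cR$ satisfies
\begin{equation}\label{eq:orders}
\ord\cD_{\bar0}=2m,\qquad\ord\cD_{\bar1}=2n+1-\iota.
\end{equation}
Choose $x_0$ at which the coefficients of both operators are regular, and let $V=\ker\cD_{\bar0}$ and $U=\ker\cD_{\bar1}$ in $\cM$. By \eqref{eq:bezout}, $V\cap U=0$. The \emph{superkernel} of $\cR$ is the $N$-dimensional superspace $W=V\oplus U$ with even part $V$ and odd part $U$.

For a subspace $E\subset W$, let $\cD_E\in\cM[\pa]$ be the monic operator of order $\dim E$ with kernel $E$. By division with remainder, an operator kills $E$ if and only if it has $\cD_E$ as a right factor. By counting dimensions of kernels, every monic right factor of $\cD_W$ is some $\cD_E$.

The equality $\cR^\dagger=\cR$ can be rewritten as $\cD_U^\dagger\cD_V=\cD_V^\dagger\cD_U$. This operator is monic of order $N$ and kills both $V$ and $U$. Thus
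\begin{equation}\label{eq:DW}
\cD_W=\cD_U^\dagger\cD_V=\cD_V^\dagger\cD_U=\cD_W^\dagger.
\end{equation}

For a differential operator $D$, integration by parts gives a unique expression $[v,w]_D$, bilinear in $v,v',\dots$ and $w,w',\dots$, such that $w\,Dv-v\,D^*w=([v,w]_D)'$. This is the \emph{Lagrange concomitant}. Uniqueness implies
\begin{equation}\label{eq:conc}
[w,v]_{D^*}=-[v,w]_D,\qquad[v,w]_{CD}=[Dv,w]_C+[v,C^*w]_D.
\end{equation}
For $v,w\in W$ put $(v,w)=[v,w]_{\cD_W}$. This is a constant, since $\cD_W^*=(-1)^N\cD_W$.

\begin{lem}\label{lem:form}
The form $(\ ,\ )$ on $W$ is nondegenerate. It is symmetric for odd $N$ and skew-symmetric for even $N$. For every subspace $E\subset W$,
\begin{equation}\label{eq:perp}
\cD_W=\cD_{E^\perp}^\dagger\cD_E.
\end{equation}
In particular, $U=V^\perp$.
\end{lem}
\begin{proof}
The first identity in \eqref{eq:conc} gives $(w,v)=(-1)^{N+1}(v,w)$. For $w\neq0$, the map $v\mapsto[v,w]_{\cD_W}$ is a differential operator of order $N-1$ with leading coefficient $w$. It cannot kill $W$, so the form is nondegenerate.

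Write $\cD_W=C^\dagger\cD_E$ with $C$ monic. Applying $\dagger$ gives $\cD_W=\cD_E^\dagger C$, so $C=\cD_{E'}$ with $\dim E'=N-\dim E$. The second identity in \eqref{eq:conc} gives $(E,E')=0$. Hence $E'=E^\perp$. The last claim follows from \eqref{eq:DW}.
\end{proof}

\begin{rem}\label{rem:wr}
Up to sign, this is the canonical form of \cite{LM21}. Indeed, $\cD_W=\cD_W^\dagger$ has no $\pa^{N-1}$ term, so the Wronskian of a basis of $W$ is constant. Let $w\neq0$ and let $h_1,\dots,h_{N-1}$ be a basis of $w^\perp$. The operators $v\mapsto[v,w]_{\cD_W}$ and $v\mapsto\Wr(h_1,\dots,h_{N-1},v)$ have order $N-1$, have the same kernel, and take constant values on $W$. So they coincide after rescaling $h_1$. Then $w=\Wr(h_1,\dots,h_{N-1})$ by comparing leading coefficients, and $(v,w)=\Wr(h_1,\dots,h_{N-1},v)$.
\end{rem}

\subsection{Factorizations as paths}
A \emph{symmetric complete factorization} of $\cR$ over $\cL$ is an equality
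\[
\cR=d_1^{s_1}\cdots d_N^{s_N},\qquad d_i=\pa-f_i,\quad f_i\in\cL,\quad s_{N+1-i}=s_i=\pm1,\quad f_{N+1-i}=-f_i.
\]
Comparing orders, we see that exactly $2m$ of the signs are $1$. So these are the expressions \eqref{eq:R}, and each is determined by its \emph{data} $(s_i,f_i)_{i\leq r}$. Let $\cF^\perp(\cR)$ be the set of symmetric complete factorizations over $\cK$.

An \emph{isotropic superflag} is a chain $0=F_0\subset F_1\subset\dots\subset F_N=W$ of graded subspaces with $\dim F_i=i$ and $F_i^\perp=F_{N-i}$. Let $\sF^\perp(W)$ be the set of isotropic superflags. The \emph{parities} of a superflag are $s_i=1$ if $F_i/F_{i-1}$ is even and $s_i=-1$ otherwise. By duality, $s_{N+1-i}=s_i$.

Two sequences $(F_i)$ and $(E_i)$ of graded subspaces can be converted into each other by the mutually inverse formulas
\begin{equation}\label{eq:EF}
E_i=(F_{N-i}\cap V)\oplus(F_i\cap U),\qquad F_i=(E_{N-i}\cap V)\oplus(E_i\cap U).
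\end{equation}
Since $U=V^\perp$, the conditions $F_i^\perp=F_{N-i}$ and $E_i^\perp=E_{N-i}$ are equivalent.

\begin{prop}\label{prop:paths}
The formula $d_i^{s_i}=\cD_{E_{i-1}}\cD_{E_i}^{-1}$ defines a parity preserving bijection from $\sF^\perp(W)$ to the set of symmetric complete factorizations of $\cR$ over $\cM$.
\end{prop}
\begin{proof}
Take an isotropic superflag. We have $E_0=V$ and $E_N=U$. If $s_i=1$, then $E_i$ is a hyperplane in $E_{i-1}$. If $s_i=-1$, then $E_{i-1}$ is a hyperplane in $E_i$. So $\cD_{E_{i-1}}\cD_{E_i}^{-1}=(\pa-f_i)^{s_i}$ for some $f_i\in\cM$, and the product of these factors telescopes to $\cR$. By \eqref{eq:perp}, $\cD_{E_i}^\dagger=\cD_W\cD_{E_{N-i}}^{-1}$. Therefore
\[
(\cD_{E_{i-1}}\cD_{E_i}^{-1})^\dagger=\cD_{E_{N-i}}\cD_{E_{N+1-i}}^{-1},
\]
and the factorization is symmetric. It determines every $\cD_{E_i}$, so the map is injective.

Conversely, take a symmetric complete factorization. Apply Lemma \ref{lem:clear} to it. The resulting $C$ has order at most $\ord\cD_U$, so $C=\cD_U$ by \eqref{eq:min}. Thus all $C_i=d_{i+1}^{s_{i+1}}\cdots d_N^{s_N}\cD_U$, $0\leq i\leq N$, are monic differential operators. By symmetry,
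\[
C_{N-i}^\dagger C_i=\cD_U^\dagger\,\cR\,\cD_U=\cD_W.
\]
Hence $C_i=\cD_{E_i}$ for subspaces $E_i\subset W$ with $E_0=V$, $E_N=U$, and, by \eqref{eq:perp}, $E_i^\perp=E_{N-i}$.

The path $E_0,\dots,E_N$ goes down to a hyperplane at the $2m$ steps with $s_i=1$, and goes up by one dimension at the other $\dim U$ steps. The number $\dim(E_i\cap V)$ falls from $2m$ to $0$. It can fall only at a downward step, and only by one. So it falls at every downward step and is unchanged at every upward step. Likewise, $\dim(E_i\cap U)$ grows at every upward step and is unchanged at every downward step. It follows that $\dim E_i=\dim(E_i\cap V)+\dim(E_i\cap U)$, so $E_i$ is graded. Now \eqref{eq:EF} defines an isotropic superflag which gives our factorization.
\end{proof}

Comparing subleading coefficients gives $f_i=s_i\ln'(\Wr E_{i-1}/\Wr E_i)$, where $\ln'h=h'/h$. So this bijection is the one given by Wronskians in \cite{HMVY19,LM21}.

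\subsection{Adjacent superflags}
An isotropic superflag is determined by $F_1,\dots,F_r$. For $1\leq i\leq r$, call two isotropic superflags \emph{$i$-adjacent} if they have the same $F_j$ for all $j\leq r$, $j\neq i$. Define the \emph{blocks} of the data $(s_j,f_j)_{j\leq r}$ by
\[
\cB_i=d_i^{s_i}d_{i+1}^{s_{i+1}}\quad(i<r),\qquad\cB_r=d_r^{s_r}\pa^{\iota-1}(d_r^\dagger)^{s_r}.
\]
Call two sets of data \emph{$i$-adjacent} if they agree for all $j\leq r$, $j\neq i,i+1$, and have the same block $\cB_i$. Adjacent data give the same operator \eqref{eq:R}.

The two notions correspond under Proposition \ref{prop:paths}. Indeed, by \eqref{eq:EF}, the subspace $F_j$ and the product $d_1^{s_1}\cdots d_j^{s_j}=\cD_V\cD_{E_j}^{-1}$ determine each other. For $i=r$, note also that $\cR$ and its first $r-1$ factors determine $\cB_r$.

\begin{lem}\label{lem:connected}
Every homogeneous isotropic line is the first member of an isotropic superflag. Any two isotropic superflags are joined by a chain in which consecutive superflags are adjacent.
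\end{lem}
\begin{proof}
The argument is the usual one for isotropic flags. It applies to any nondegenerate superspace $W=V\oplus U$ with $V\perp U$, with $\dim V$ even, and with $r=\lfloor\dim W/2\rfloor$. If $r\geq1$, then $V$ or $U$ has dimension at least two, so a homogeneous isotropic line $\ell$ exists. The superflags with $F_1=\ell$ correspond to the isotropic superflags of $\ell^\perp/\ell$, a space of the same kind with $r$ smaller by one. By induction, every graded isotropic flag extends to an isotropic superflag.

For $r=1$ all isotropic superflags are $1$-adjacent. Let $r>1$. By induction, those with the same first line are joined. Consider two different first lines $\ell$ and $\ell'$. If $\ell\perp\ell'$, then $\ell\subset\ell+\ell'$ and $\ell'\subset\ell+\ell'$ extend to $1$-adjacent superflags. Otherwise $\ell+\ell'$ is a nondegenerate plane in $V$ or in $U$. Its orthogonal complement contains a homogeneous isotropic line, and we pass through that line.
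\end{proof}

\section{Bethe ansatz and reproduction}\label{sec:reproduction}

\subsection{Populations}
We recall the definitions of \cite{LM21}. Fix weights $\la_1,\dots,\la_p$ as in Section \ref{sec:weights} and distinct $z_1,\dots,z_p\in\C$. We consider pairs $(\bm y,\ts)$, where $\bm y=(y_1,\dots,y_r)$ is a sequence of nonzero polynomials, each taken up to a scalar.

List the roots of all $y_j$, with multiplicities, as $t_1,\dots,t_l$, and put $\beta_k=\al_j$ if $t_k$ comes from $y_j$. The \emph{Bethe ansatz equations} are
\[
\sum_{a=1}^p\frac{(\la_a^\ts,\beta_k)}{t_k-z_a}=\sum_{k'\neq k}\frac{(\beta_{k'},\beta_k)}{t_k-t_{k'}},\qquad1\leq k\leq l.
\]
Terms with zero numerator are omitted, and the remaining denominators must be nonzero. So a solution is \emph{generic}, which means the following:
\begin{itemize}
\item $y_i$ has simple roots if $(\al_i,\al_i)\neq0$;
\item $y_i$ and $y_j$ are coprime if $i\neq j$ and $(\al_i,\al_j)\neq0$;
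\item $y_i(z_a)\neq0$ if $(\la_a^\ts,\al_i)\neq0$.
\end{itemize}

We encode a pair by the weight-valued rational function
\begin{equation}\label{eq:Lambda}
\La=\sum_{a=1}^p\frac{\la_a^\ts}{x-z_a}-\sum_{j=1}^r\al_j\ln'y_j.
\end{equation}
The pair is \emph{fertile in direction $i$} if there is a nonzero polynomial $\tilde y_i$ with
\begin{align}
\Wr(y_i,\tilde y_i)&=\prod_a(x-z_a)^{(\la_a^\ts,\al_i^\vee)}\prod_{j\neq i}y_j^{-(\al_j,\al_i^\vee)},&&\text{if }(\al_i,\al_i)\neq0,\label{eq:bos}\\
y_i\tilde y_i&=(\La,\al_i)\prod_{a:\,(\la_a^\ts,\al_i)\neq0}(x-z_a)\prod_{j:\,(\al_j,\al_i)\neq0}y_j,&&\text{if }(\al_i,\al_i)=0.\label{eq:fer}
\end{align}
There are three kinds of reproduction.
\begin{itemize}
\item \emph{Bosonic}, for $(\al_i,\al_i)\neq0$: replace $y_i$ by $\tilde y_i+cy_i$ with any $c\in\C$, and keep $\ts$.
\item \emph{Fermionic}, for $i<r$ and $s_i\neq s_{i+1}$: replace $y_i$ by $\tilde y_i$ and $\ts$ by $\ts^{[i]}$.
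\item \emph{Fake}, in type D: exchange $y_{r-1}$ and $y_r$, and replace $\kappa$ by $-\kappa$.
\end{itemize}
In type D, reproduction in direction $r$ is the fake one followed by reproduction in direction $r-1$, with a second fake one at the end in the bosonic case. We may therefore leave it out. By an \emph{$i$-move} we mean reproduction in direction $i$, except that the $r$-move in type D is the fake reproduction.

The \emph{population} of a pair is the set of all pairs obtained from it by finitely many moves. A pair is \emph{superfertile} if every pair in its population is fertile in all directions.

\begin{lem}\label{lem:Lambda}
Let $(\bm y,\ts)$ be fertile in direction $i$.
\begin{enumerate}
\item Bosonic reproduction replaces $\La$ by $\La-g\al_i$, where $g$ runs through all nonzero solutions in $\cM$ of $g'+g^2=(\La,\al_i^\vee)g$.
\item Fermionic reproduction replaces $\La$ by $\La+\al_i\ln'(\La,\al_i)$.
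\end{enumerate}
Fake reproduction does not change $\La$.
\end{lem}
\begin{proof}
(1) Put $q=\tilde y_i/y_i$. The new function is $\La-g\al_i$ with $g=q'/(q+c)$. Dividing \eqref{eq:bos} by $y_i^2$ and applying $\ln'$ gives $(\La,\al_i^\vee)=q''/q'$. So for $g\neq0$ the Riccati equation reads $(q'/g)'=q'$. Its solutions are exactly the functions $q'/(q+c)$.

(2) By \eqref{eq:odd}, the function $\La$ increases by $\al_i$ times
\[
\ln'(y_i\tilde y_i)-\sum_{a:\,(\la_a^\ts,\al_i)\neq0}\frac1{x-z_a}-\sum_{j:\,(\al_j,\al_i)\neq0}\ln'y_j.
\]
By \eqref{eq:fer} this equals $\ln'(\La,\al_i)$. The last claim is immediate from \eqref{eq:Lambda}.
\end{proof}

\subsection{The operator of a population}
The \emph{data} of a pair $(\bm y,\ts)$ are the signs $s_i$ and the functions $f_i=(\La,e_i)$, $1\leq i\leq r$. Let $\cR_{\bm y,\ts}$ be the corresponding operator \eqref{eq:R}. Clearly $\cR_{\bm y,\ts}^\dagger=\cR_{\bm y,\ts}$.

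\begin{rem}
Put $P_i=\prod_a(x-z_a)^{s_i(\la_a^\ts,e_i)}$ and $y_0=1$. Then $f_i=s_i\ln'(P_iy_{i-1}/y_i)$, provided that $y_r$ is replaced by $y_r^2$ in type C, and $(y_{r-1},y_r)$ by $(y_{r-1}y_r,y_r^2)$ in type D. So $\cR_{\bm y,\ts}$ is the operator of \cite[Sections 5.5, 5.7]{LM21}. In the formula printed there for type D with $\kappa=-1$, the polynomials $y_{r-1},y_r$ must be labeled as for $\kappa=1$. This is the reading used in the proof of invariance under fake reproduction given there.
\end{rem}

\begin{lem}\label{lem:blocks}
Let $a,b,g\in\cM$ and $s=\pm1$.
\begin{enumerate}
\item $(\pa-a)^s(\pa-b)^s=(\pa-a+sg)^s(\pa-b-sg)^s$ if and only if $g'+g^2=s(a-b)g$.
\item $(\pa+a)\pa(\pa-a)$ is unchanged by $a\mapsto a+2g$ if and only if $g'+g^2=-ag$.
\item $(\pa-a)\pa^{-1}(\pa+a)$ is unchanged by $a\mapsto b$ if and only if $b=\pm a$.
\item If $a\neq b$ and $g=\ln'(a-b)$, then
\[
(\pa-a)^s(\pa-b)^{-s}=(\pa-b-sg)^{-s}(\pa-a-sg)^s.
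\]
This operator has no other factorization of the form $(\pa-u)^{\pm1}(\pa-v)^{\mp1}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), raise both sides to the power $s$ and expand. For (2), the operator is $\pa^3-u\pa-u'/2$ with $u=2a'+a^2$. For (3), it is $\pa-a\pa^{-1}a=\pa-a^2\pa^{-1}+\cdots$.

For (4), put $d=\pa-b$ and $h=a-b$. After clearing denominators, the identities for $s=1$ and $s=-1$ become $(d-g)(d-h)=(d-h-g)d$ and $d(d-h+g)=(d-h)(d+g)$. Both reduce to $h'=gh$. The operator in (4) is not $1$, and the expansion
\[
(\pa-u)(\pa-v)^{-1}=1-(u-v)\pa^{-1}-(u-v)v\,\pa^{-2}+\cdots
\]
determines $u$ and $v$ when $u\neq v$. Uniqueness for the other order of signs follows by applying $\dagger$.
\end{proof}

\begin{prop}\label{prop:moves}
Let $(\bm y,\ts)$ be fertile in all directions. An $i$-move replaces its data by $i$-adjacent data. Conversely, all other $i$-adjacent data over $\cM$ are obtained by an $i$-move. In particular, moves preserve $\cR_{\bm y,\ts}$.
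\end{prop}
\begin{proof}
By Lemma \ref{lem:Lambda}, an $i$-move affects only the positions $i$ and $i+1$. The order of $\cB_i$ determines $s_i+s_{i+1}$ if $i<r$, and $s_r$ if $i=r$. We compare Lemmas \ref{lem:Lambda} and \ref{lem:blocks}, writing $s=s_i$.

\emph{Case $i<r$, $s_{i+1}=s$.} Here $(\La,\al_i^\vee)=s(f_i-f_{i+1})$, and $\La-g\al_i$ gives $(f_i-sg,f_{i+1}+sg)$. All adjacent data have this form for some $g$, since $\cB_i$ determines $f_i+f_{i+1}$. Apply Lemma \ref{lem:blocks}(1).

\emph{Case $i<r$, $s_{i+1}=-s$.} Here $(\La,\al_i)=f_i-f_{i+1}$, which is nonzero by \eqref{eq:fer}. We have $(\al_i,e_i)=(\al_i,e_{i+1})=s$, and the move exchanges $e_i$ and $e_{i+1}$. So it gives $(f_{i+1}+sg,f_i+sg)$ with $g=\ln'(f_i-f_{i+1})$. Apply Lemma \ref{lem:blocks}(4).

\emph{Case $i=r$, type B.} Here $(\La,\al_r^\vee)=2sf_r$, and $\La-g\al_r$ gives $f_r-sg$. Apply Lemma \ref{lem:blocks}(1) with $a=-b=f_r$.

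\emph{Case $i=r$, type C.} Here $(\La,\al_r^\vee)=-f_r$, and $\La-g\al_r$ gives $f_r+2g$. Apply Lemma \ref{lem:blocks}(2) to $\cB_r^{-1}$.

\emph{Case $i=r$, type D.} The move replaces $f_r$ by $-f_r$. Apply Lemma \ref{lem:blocks}(3).
\end{proof}

\subsection{Typical weights}
Typicality is needed only to show that nothing cancels in \eqref{eq:R}.

\begin{lem}\label{lem:typical}
If $(\bm y,\ts)$ is generic and some $\la_a$ is A-typical, then the minimal fraction of $\cR=\cR_{\bm y,\ts}$ satisfies \eqref{eq:orders}.
\end{lem}
\begin{proof}
Lemma \ref{lem:clear} gives $\ord\cD_{\bar1}\leq2n+1-\iota$. Since the order of $\cR$ is known, it suffices to prove the opposite inequality. Put $\la=\la_a^\ts$ and $\mu=\rho+\operatorname{res}_{z_a}\La$.

We first check that $\mu$ satisfies \eqref{eq:typ}. Let $J=\{j\mid y_j(z_a)=0\}$. For $j\in J$, genericity gives $(\la,\al_j)=0$, so $2(\la+\rho,\al_j)=(\al_j,\al_j)$. By \eqref{eq:typ} for $\la+\rho$, the root $\al_j$ is not isotropic, and thus $(\la+\rho,\al_j^\vee)=1$. By genericity again, these zeros are simple and these roots are mutually orthogonal. So $\mu=\la+\rho-\sum_{j\in J}\al_j$ is the image of $\la+\rho$ under the reflections in the $\al_j$, $j\in J$. These reflections permute the vectors $\pm\ve_k$ and the vectors $\pm\delta_k$ separately, so they preserve \eqref{eq:typ}.

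Now let $t=x-z_a$, let $\nu$ be an indeterminate, and let $\cK[\pa]$ act on the series $t^\nu\,\C(\nu)((t))$. For $D\neq0$ and all $j\in\Z$ we have
\[
D\,t^{\nu+j}=\chi_D(\nu+j)\,t^{\nu+j+k}+\text{higher terms},
\]
where $k=k(D)\in\Z$ and $\chi_D$ is a nonzero polynomial of degree at most $\ord D$. So $D$ acts bijectively, and the action extends to $\cK(\pa)$. The leading coefficient $\chi(\nu)$ of $\cR t^\nu$ is a shift of $\chi_{\cD_{\bar0}}/\chi_{\cD_{\bar1}}$. Hence it has at most $\ord\cD_{\bar1}$ poles, counted with multiplicity.

On the other hand, write \eqref{eq:R} as $d_1^{s_1}\cdots d_N^{s_N}$ and let $\gamma_i=\operatorname{res}_{z_a}f_i$. The poles of $f_i$ are simple, so $d_i^{s_i}t^\nu=(\nu+\frac{1-s_i}2-\gamma_i)^{s_i}t^{\nu-s_i}+\cdots$. Multiplying these gives
\[
\chi(\nu)=\prod_{i=1}^N\Big(\nu-\frac{\ord\cR-1}2-\mu_i\Big)^{s_i},\qquad
\mu_i=\gamma_i+\frac12\sum_{j=i+1}^Ns_j-\frac12\sum_{j=1}^{i-1}s_j.
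\]
Here $\mu_{N+1-i}=-\mu_i$, and $\mu_i=(\mu,e_i)$ for $i\leq r$ by \eqref{eq:rho}. Condition \eqref{eq:typ} says precisely that no factor with $s_i=1$ cancels a factor with $s_i=-1$. So $\chi$ has $2n+1-\iota$ poles.
\end{proof}

\section{The superflag description of a population}\label{sec:main}

Assume that at least one of $\la_1,\dots,\la_p$ is A-typical. Let $(\bm y_0,\ts_0)$ represent a solution of the Bethe ansatz equations, let $\sP$ be its population, and let $\cR=\cR_{\bm y_0,\ts_0}$. By Lemma \ref{lem:typical}, Section \ref{sec:operators} applies to $\cR$. Let $W=V\oplus U$ be its superkernel.

\begin{thm}[Lu--Mukhin]\label{thm:main}
Suppose that $(\bm y_0,\ts_0)$ is superfertile. Then $W\subset\C(x)$. The formulas $f_i=(\La,e_i)$ and $(\pa-f_i)^{s_i}=\cD_{E_{i-1}}\cD_{E_i}^{-1}$ define parity preserving bijections
\[
\sP\longrightarrow\cF^\perp(\cR)\longleftarrow\sF^\perp(W).
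\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:moves}, the data of every point of $\sP$ form an element of $\cF^\perp(\cR)$. Proposition \ref{prop:paths} then gives a map $\sP\to\sF^\perp(W)$.

\emph{Surjectivity.} By superfertility and Proposition \ref{prop:moves}, the image of this map is closed under adjacency. By Lemma \ref{lem:connected}, it is all of $\sF^\perp(W)$. In particular, every symmetric complete factorization over $\cM$ comes from $\sP$ and is defined over $\cK$. So Proposition \ref{prop:paths} gives the bijection $\sF^\perp(W)\to\cF^\perp(\cR)$.

\emph{Injectivity.} The data and $\kappa$ determine $\ts$ and $\La$. They therefore determine $\bm y$, by \eqref{eq:Lambda} and the linear independence of the simple roots. It remains to recover $\kappa$ from the superflag when $\iota=0$.

In this case the form on $V$ is symmetric, and $X=F_r\cap V$ is a maximal isotropic subspace of $V$. Such subspaces fall into two families, and two of them that meet in codimension one lie in different families \cite[Section 6.1]{GH78}. An $i$-move with $i<r$ preserves $\kappa$ and $F_r$. An $r$-move in type C preserves $\kappa$ and $F_{r-1}\cap V=X$.

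In type D we have $f_r\neq0$, for otherwise two factors in \eqref{eq:R} cancel and Lemma \ref{lem:clear} contradicts \eqref{eq:orders}. So the fake move changes the data. It therefore changes $F_r$ and preserves $F_{r-1}$. As $F_r/F_{r-1}$ is even, it sends $X$ to the other family. Thus along any sequence of moves, $\kappa$ changes exactly when the family of $X$ does. Hence the superflag determines $\kappa$.

\emph{Rationality.} By \eqref{eq:bezout}, $w=A\cD_Vw+B\cD_Uw$. So a vector $w\in W$ is rational as soon as $\cD_Vw$ and $\cD_Uw$ are.

Let $w\neq0$ be homogeneous and isotropic. Choose an isotropic superflag with $F_1=\C w$. It comes from $\sP$, so by \eqref{eq:Lambda} we have $f_1=\ln'h$ for a rational function $h$.
\begin{itemize}
\item If $w\in U$, then $E_1=V\oplus\C w$ is killed by $(\pa-f_1)\cD_V$. So $\cD_Vw\in\C h$ and $\cD_Uw=0$.
\item If $w\in V$, then $E_{N-1}=\C w\oplus U$ is killed by $(\pa+f_1)\cD_U$. So $\cD_Uw\in\C h^{-1}$ and $\cD_Vw=0$.
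\end{itemize}
In both cases $w$ is rational. Isotropic vectors span $V$, and they span $U$ unless $\dim U=1$. Finally, let $U=\C u$ and let $v_1,\dots,v_{2m}$ be a basis of $V$. Then
\[
\cD_Vu=\Wr(v_1,\dots,v_{2m},u)/\Wr(v_1,\dots,v_{2m}).
\]
The numerator is constant by Remark \ref{rem:wr}, and the denominator is rational. So $u$ is rational too.
\end{proof}

\begin{rem}
For $\iota=0$, the statement in \cite{LM21} also requires all the weights to be of the same kind. The proof above does not use this. It does use superfertility, and we make no claim about when that hypothesis holds.
\end{rem}

\begin{thebibliography}{HMVY19}

\bibitem[CDSK14]{CDSK14}
S. Carpentier, A. De Sole, V. Kac, \emph{Rational matrix pseudodifferential operators}, Selecta Math. (N.S.) \textbf{20} (2014); arXiv:1206.4165.

\bibitem[CY20]{CY20}
W. R. Casper, M. Yakimov, \emph{Integral operators, bispectrality and growth of Fourier algebras}, J. Reine Angew. Math. \textbf{766} (2020); arXiv:1807.09314.

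\bibitem[CW12]{CW12}
S.-J. Cheng, W. Wang, \emph{Dualities and representations of Lie superalgebras}, Graduate Studies in Mathematics \textbf{144}, Amer. Math. Soc., 2012.

\bibitem[F04]{F04}
E. Frenkel, \emph{Opers on the projective line, flag manifolds and Bethe Ansatz}, Mosc. Math. J. \textbf{4} (2004); arXiv:math/0308269.

\bibitem[GH78]{GH78}
P. Griffiths, J. Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[HMVY19]{HMVY19}
C. Huang, E. Mukhin, B. Vicedo, C. Young, \emph{The solutions of $\gl_{M|N}$ Bethe ansatz equation and rational pseudodifferential operators}, Selecta Math. (N.S.) \textbf{25} (2019); arXiv:1809.01279.

\bibitem[KSZ08]{KSZ08}
V. Kazakov, A. Sorin, A. Zabrodin, \emph{Supersymmetric Bethe ansatz and Baxter equations from discrete Hirota dynamics}, Nuclear Phys. B \textbf{790} (2008); arXiv:hep-th/0703147.

\bibitem[LM21]{LM21}
K. Lu, E. Mukhin, \emph{Bethe ansatz equations for orthosymplectic Lie superalgebras and self-dual superspaces}, Ann. Henri Poincar\'e \textbf{22} (2021); arXiv:2103.16729. Section and theorem numbers refer to the arXiv version.

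\bibitem[MV04]{MV04}
E. Mukhin, A. Varchenko, \emph{Critical points of master functions and flag varieties}, Commun. Contemp. Math. \textbf{6} (2004); arXiv:math/0209017.

\bibitem[MV05]{MV05}
E. Mukhin, A. Varchenko, \emph{Miura opers and critical points of master functions}, Cent. Eur. J. Math. \textbf{3} (2005); arXiv:math/0312406.

\end{thebibliography}

\end{document}
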